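# Evolution equations driven by a Hölder path of arbitrary exponent: sharp thresholds for well-posedness and for classical solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dy=Ay\,dt+\sigma(y)\,dx$, where $A$ generates an analytic semigroup on $X$, $x$ is $\eta$-Hölder, and $\sigma$ has a locally Lipschitz derivative and preserves an intermediate space $X_\alpha$. Addona, Lorenzi and Tessitore obtained classical solutions for data in $X_\alpha$ when $1-\eta<\alpha<1/2$. Under the same hypotheses on $\sigma$ we prove global well-posedness for every $\eta\in(0,1)$, provided $\alpha+2\eta>1$. The solution has the endpoint regularity $\alpha+\eta$ and the optimal blow-up rate at $t=0$. It is classical if $\alpha+\eta>1$. Both thresholds are sharp. All data in $X$ are allowed if $\alpha+4\eta>2$ or if $\sigma$ satisfies a tame estimate.

## 1. Introduction

### Setting

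We consider
$$dy_t=Ay_t\,dt+\sigma(y_t)\,dx_t,\qquad y_0=\psi,\qquad x\in C^\eta([0,T];\mathbb R).\tag{1.1}$$
Here $A$ is a sectorial operator on a Banach space $(X,|\cdot|)$, not necessarily densely defined, with semigroup $S$. As in [1], $(X_\gamma,|\cdot|_\gamma)_{0\le\gamma<2}$ is a decreasing scale of continuously embedded Banach spaces with $X_0=X$ and $X_1=D(A)$. For $t$ in bounded intervals it satisfies
$$|S(t)v|_\gamma\le Ct^{\zeta-\gamma}|v|_\zeta\quad(\zeta\le\gamma),\qquad |S(t)v-v|\le Ct^\gamma|v|_\gamma\quad(\gamma\le1).\tag{1.2}$$
For $0<\gamma<2$ let $B^\gamma=(X,D(A^2))_{\gamma/2,\infty}$, with norm
$$|v|_{B^\gamma}=|v|+\sup_{0<u\le1}u^{2-\gamma}|A^2S(u)v|.$$
For $\gamma\neq1$ this is $D_A(\gamma,\infty)$. The choice $X_\gamma=B^\gamma$ for $\gamma\ne0,1$ satisfies (1.2); see [17, §2.2].

Fix $\alpha\in[0,1)$. We call a map $G:X\to X$ **admissible** if:

* $G$ is Fréchet differentiable, and $G'$ is bounded on $X$ and Lipschitz on bounded sets;
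* $G$ maps $X_\alpha$ into itself, is Lipschitz on bounded subsets of $X_\alpha$, and $|G(v)|_\alpha\le L(|v|)(1+|v|_\alpha)$ for a nondecreasing function $L$.

It has **linear growth** if $L$ is constant. It is **tame** if, for every $R$ and all $v,w\in X_\alpha$ with $|v|,|w|\le R$,
$$|G(v)-G(w)|_\alpha\le C_R\big(|v-w|_\alpha+(|v|_\alpha+|w|_\alpha)|v-w|\big).$$
The hypothesis on $\sigma$ in [1] is that it is admissible with linear growth.

### Previous results

Building on [14, 15], the main theorem of [1] assumes $1-\eta<\alpha<1/2$ and $\psi\in X_\alpha$. It gives a unique global solution, with $y_t\in X_\gamma$ for $\gamma<\alpha+\eta$ and
$$|y_t|_{1+\mu}\le Ct^{\eta+\alpha-2-\mu-\varepsilon},\qquad 0\le\mu<\alpha+\eta-1 .$$

The same authors have extended it twice. In [2] they allow $\psi\in X_\theta$ with $0\le\theta<\alpha$, still for $\eta>1/2$ and $\alpha+\eta>1$. There $\sigma$ is globally Lipschitz on $X_\alpha$, or satisfies weaker conditions at the price of stronger restrictions on $\eta$. In [3] they treat $1/3<\eta\le1/2$ for linear $\sigma$, with $\alpha+\eta>1$ and $\psi\in X_\alpha$, and again reach every $\gamma<\alpha+\eta$. (The parameter called $\alpha$ in [3] is our $\alpha-\eta$.)

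On well-posedness alone, the following is known.

* For $\eta>1/2$, arbitrary data in a Hilbert space are treated in [7].
* For $\eta>1/3$, controlled rough paths give local solutions [13] and, under boundedness assumptions, global solutions [16]. The coefficient must be $C^3$ on a range of spaces of width $2\eta$.
* Local solutions for $\eta>1/4$ and $C^4$ coefficients are obtained in [21]. Rough paths of higher order are treated in [4], with a focus on linear coefficients.

Linear Young PDEs with transport noise are studied in Besov spaces in [5]. Several of these works allow $\sigma$ to lose spatial regularity, which we do not consider.

### Results

Solutions are defined in Section 2. They coincide with those of [1] in the setting of [1], and with ordinary mild solutions when $x\in C^1$. Put
$$\kappa=\begin{cases}0&\text{if }\alpha+4\eta>2\text{ or }\sigma\text{ is tame},\\ \alpha&\text{otherwise.}\end{cases}\tag{1.3}$$

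**Theorem 1.** *Let $\eta\in(0,1)$ and $\alpha\in[0,1)$ satisfy $\alpha+2\eta>1$. Let $\sigma$ be admissible with linear growth.*

*(i) For every $\psi\in X_\kappa$, equation (1.1) has a unique solution on $[0,T]$. For $(\psi,x)$ and $(\tilde\psi,\tilde x)$ in a bounded subset of $X_\kappa\times C^\eta$,*
$$\sup_t|y_t-\tilde y_t|\le C\big(|\psi-\tilde\psi|+[x-\tilde x]_\eta\big).$$
*If $x^n\in C^1$ are bounded in $C^\eta$ and converge uniformly to $x$, then the mild solutions driven by $x^n$ converge uniformly to $y$.*

*(ii) Let $\psi\in X_\theta$ with $\kappa\le\theta\le\alpha$. For $\theta<\gamma<\alpha+\eta$ and $0<t\le T$,*
$$|y_t-S(t)\psi|_\gamma\le Ct^{\eta+\theta-\gamma},\qquad |y_t|_\gamma\le Ct^{\theta-\gamma}.$$
*Both estimates also hold at $\gamma=\alpha+\eta$, in the norm of $B^{\alpha+\eta}$.*

*(iii) If $\alpha+\eta>1$, then $y\in C((0,T];D(A))$ and*
$$y_t-y_s=\int_s^tAy_r\,dr+\int_s^t\sigma(y_r)\,dx_r,\qquad 0<s<t\le T.$$
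*One may take $s=0$ if $\psi\in X_\theta$ for some $\theta>0$.*

**Theorem 2 (sharpness).** *Let $\alpha,\eta\in(0,1)$ and $T=2\pi$. There are a self-adjoint $A\le0$ on a Hilbert space, a linear $\sigma$ bounded on $X$ and on $X_\alpha=B^\alpha$, and $\psi\in\ker A$ with the following properties.*

*(a) If $\alpha+2\eta\le1$, there are smooth paths tending to $0$ in $C^\eta$ whose mild solutions satisfy $|y_T|\to\infty$.*

*(b) There is an absolutely continuous $x\in C^\eta$ whose mild solution satisfies $y_T\notin D((-A)^{\alpha+\eta})$. In particular $y_T\notin B^\gamma$ for $\gamma>\alpha+\eta$, and $y_T\notin D(A)$ if $\alpha+\eta\le1$.*

*(c) For $0<\theta<\gamma<2$ there is a datum in $B^\theta$ whose solution with $x=0$ satisfies $|y_t|_{B^\gamma}\ge ct^{\theta-\gamma}$ for small $t$.*

Compared with the results above, the gains are these.

1. Every Hölder exponent is covered, globally in time, for nonlinear and unbounded $\sigma$. No additional derivative of $\sigma$ is needed as $\eta$ decreases.
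2. The condition $\alpha+\eta>1$ of [1, 2, 3] is the exact threshold for classical solutions. The exact threshold for well-posedness is the weaker condition $\alpha+2\eta>1$.
3. The endpoint $\alpha+\eta$ is reached. In the setting of [1], the rate becomes the optimal $t^{\alpha-1-\mu}$, and $y-S(\cdot)\psi$ stays bounded in $B^{\alpha+\eta}\subset D(A)$.
4. Every $\psi\in X$ is allowed, with no further hypothesis on $\sigma$, whenever $\eta>1/2$, and whenever $\eta\ge1/3$ and $\alpha+\eta>1$.

Section 7 gives applications to multidimensional rough paths of any order.

### Method

We write $y$ as the flow of $\sigma$ applied to a new unknown $z$, following Doss [9] and Sussmann [19]. The usual next step, conjugating $A$ by the flow, is unavailable because the flow need not preserve $D(A)$. We keep the semigroup instead and obtain
$$z_t=S(t)\psi+\int_0^tS(t-r)F_{dr}(z_r)-F_t(z_t),$$
where $F_t$ is the flow minus the identity. The integral is a nonlinear Young integral in the sense of [6, 12]. The last two terms are only $\eta$-Hölder, but their rough parts cancel. Their difference is Hölder of any order below $\min(1,\alpha+\eta)$, and this closes the Young condition when $\alpha+2\eta>1$. We also use time weights as in [2, 7, 17] and Tartar's nonlinear interpolation argument [20].

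## 2. Solutions

We write $Z_{s,t}=Z_t-Z_s$ for increments and $[Z]_\eta$ for the Hölder seminorm.

### Two facts about the semigroup

Taylor's formula
$$v=S(1)v-AS(1)v+\int_0^1uA^2S(u)v\,du$$
holds for $v\in D(A)$. Applying a resolvent shows that it holds whenever the integral converges absolutely. Since $|A^2S(u)v|_\gamma\le Cu^{-\gamma}|A^2S(u/2)v|$, we get
$$|v|_\gamma\le C|v|+C\int_0^1u^{1-\gamma}|A^2S(u)v|\,du,\qquad 0\le\gamma<2.\tag{2.1}$$
By dominated convergence, a sequence that is bounded in $B^{\gamma'}$ and converges in $X$ therefore converges in $X_\gamma$ for $\gamma<\gamma'$.

For $Z\in C^\eta([s,t];X)$ define
$$I_s^tZ=S(t-s)Z_{s,t}-\int_0^{t-s}AS(r)Z_{t-r,t}\,dr.\tag{2.2}$$
Then $|I_s^tZ|\le C[Z]_\eta(t-s)^\eta$. For $Z\in C^1$, integration by parts gives $I_s^tZ=\int_s^tS(t-r)\dot Z_r\,dr$. Hence, for $s\le r\le t$,
$$I_s^tZ=S(t-r)I_s^rZ+I_r^tZ,\qquad I_s^tZ=A\int_s^tI_s^uZ\,du+Z_{s,t};\tag{2.3}$$
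see [17, Prop. 4.1.5] for the second identity. Both identities extend to $Z\in C^\eta$, because mollifications converge in $C^{\eta'}$ for $\eta'<\eta$ and $A$ is closed.

### Flows

An **$\eta$-flow** is a family of maps $\Phi^s_t:X\to X$, $s,t\in[0,T]$, such that:

* $\Phi^t_t=\mathrm{id}$ and $\Phi^r_t\circ\Phi^s_r=\Phi^s_t$ for all $r,s,t$, in any order;
* the maps $|t-s|^{-\eta}(\Phi^s_t-\mathrm{id})$, $s\ne t$, are admissible with uniform constants.

The flow is tame, or has linear growth, if these maps have that property uniformly. We define $\kappa$ by (1.3), with $\Phi$ in place of $\sigma$.

Each of the three properties is preserved by sums and compositions. Put $F_t=\Phi^0_t-\mathrm{id}$, so that $F_{s,t}=(\Phi^s_t-\mathrm{id})\circ\Phi^0_s$. Then the maps $\Phi^s_t$ and $|t-s|^{-\eta}F_{s,t}$ are uniformly admissible, and they inherit tameness and linear growth from the flow.

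**Lemma 3.** *Let $\sigma$ be admissible and let $\phi_u$ be the flow of $\dot v=\sigma(v)$. For $u\neq0$ in a bounded interval, the maps $\phi_u$ and $(\phi_u-\mathrm{id})/u$ are uniformly admissible, and they inherit tameness and linear growth from $\sigma$. Consequently $\Phi^s_t=\phi_{x_t-x_s}$ is an $\eta$-flow with the same properties, uniformly for bounded $[x]_\eta$.*

*Proof.* Since $\sigma$ is $C^1$ and globally Lipschitz on $X$, the flow is global and $C^1$. Gronwall's lemma applied to $\partial_u\phi_u'=\sigma'(\phi_u)\phi_u'$ shows that $\phi'_u$ is bounded, and Lipschitz on bounded sets.

For $v\in X_\alpha$ the equation is locally solvable in $X_\alpha$. As $|\phi_u(v)|\le C(1+|v|)$, Gronwall's lemma gives $|\phi_u(v)|_\alpha\le \tilde L(|v|)(1+|v|_\alpha)$, with $\tilde L$ constant if $L$ is. So the solution stays in $X_\alpha$. Gronwall's lemma for $|\phi_u(v)-\phi_u(w)|_\alpha$ then gives the Lipschitz bound on bounded subsets of $X_\alpha$, and the tame bound if $\sigma$ is tame.

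Finally, $(\phi_u-\mathrm{id})/u=\int_0^1\sigma\circ\phi_{\lambda u}\,d\lambda$. ∎

### The integral and the equation

We use the sewing lemma [10, Lemma 4.2]. Suppose a continuous germ $P$ satisfies
$$|P(s,t)-P(s,r)-P(r,t)|\le K(t-s)^\mu\qquad(s\le r\le t)$$
on a compact interval, with $\mu>1$. Then its Riemann sums converge to the increments of a path $Z$, and $|Z_{s,t}-P(s,t)|\le C_\mu K(t-s)^\mu$.

Call $y:(0,T']\to X$ **controlled** if $z_t=\Phi^t_0(y_t)$ is locally $\rho$-Hölder on $(0,T']$ for some $\rho\ge\alpha$ with $\rho>1-\eta$. For such $y$ put
$$P(s,t)=\Phi^s_t(y_s)-y_s=F_{s,t}(z_s).$$
On compact subintervals,
$$P(s,t)-P(s,r)-P(r,t)=F_{r,t}(z_s)-F_{r,t}(z_r)=O((t-s)^{\eta+\rho}).$$
Sewing gives a locally $\eta$-Hölder path $Z^y$. For the flow of Lemma 3 we write $\int_s^t\sigma(y_r)\,dx_r=Z^y_{s,t}$.

**Definition 4.** A **solution** on $(0,T']$ with datum $\psi$ is a controlled path $y$, bounded in $X_\kappa$ and locally bounded in $X_\alpha$, such that
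$$y_t=S(t-s)y_s+I_s^tZ^y\quad(0<s<t\le T'),\qquad \lim_{t\downarrow0}|y_t-S(t)\psi|=0.$$
We set $y_0=\psi$. A solution of (1.1) is a solution for the flow of Lemma 3.

For that flow, $P(s,t)=\sigma(y_s)x_{s,t}+O(|x_{s,t}|^2)$. Thus if $x\in C^1$, a solution is the ordinary mild solution.

In the setting of [1], the solution constructed there is bounded in $X_\alpha$ and $\alpha$-Hölder in $X$. It is therefore controlled with $\rho=\alpha$, and $Z^y$ is the Young integral. Moreover $I_s^tZ^y$ is the Young convolution of [1]. Indeed, for a fixed integrand both agree on $C^1$ drivers and are continuous in $x\in C^{\eta'}$, for $1-\alpha<\eta'<\eta$. So the solution of [1] satisfies Definition 4.

We prove the following more general form of Theorem 1.

**Theorem 5.** *Let $\alpha+2\eta>1$, let $\Phi$ be an $\eta$-flow, and let $\psi\in X_\kappa$. There is a unique maximal solution. Either it is defined on $(0,T]$, or it is defined on some $(0,T^*)$ and is unbounded in $X$. The second case does not occur if $\Phi$ has linear growth. Parts (ii) and (iii) of Theorem 1 hold on every interval $(0,T']$ of existence, with $Z^y$ as the integral.*

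## 3. The linear estimate

Fix $\theta\in[0,\alpha]$, $\tau\in(0,1]$, and $\rho$ such that
$$\rho\ge\alpha,\qquad 1-\eta<\rho<\min(1,\alpha+\eta).\tag{3.1}$$
Such a $\rho$ exists because $\alpha+2\eta>1$. Constants in Sections 3 and 4 do not depend on $\tau$.

For $0<u\le2$ let
$$k(u,v)=\inf_{v_1\in X_\alpha}\big(|v-v_1|+u^\alpha|v_1|_\alpha\big).$$
This is a norm in $v$, and $k(u,v)\le|v|\le Ck(1,v)$. By (1.2),
$$|S(u)v-v|+u^j|A^jS(u)v|\le Ck(u,v),\qquad j=1,2,3.\tag{3.2}$$
Taking $v_1=S(u)v$ gives $k(u,v)\le Cu^\theta|v|_\theta$. Define
$$N_t(v)=t^{\alpha-\theta}|v|_\alpha+\sup_{0<u\le2}u^{-\theta}k(u,v),\qquad \omega(u,t)=u^\alpha(u\vee t)^{\theta-\alpha}.$$
Then
$$k(u,v)\le\omega(u,t)N_t(v),\qquad c|v|\le N_t(v)\le t^{\alpha-\theta}|v|_\alpha+C|v|_\theta.\tag{3.3}$$
For $\theta\in\{0,\alpha\}$, $N_t(v)$ is equivalent to $t^{\alpha-\theta}|v|_\alpha+|v|_\theta$.

Let $\mathcal E^\theta$ be the Banach space of paths $z:(0,\tau]\to X_\alpha$ with finite norm
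$$\|z\|_\theta=\sup_tN_t(z_t)+\sup_{t/2\le s<t\le\tau}\frac{t^{\rho-\theta}|z_{s,t}|}{(t-s)^\rho}.$$
These spaces decrease as $\theta$ increases. By (1.2),
$$\|S(\cdot)\psi\|_\theta\le C_0|\psi|_\theta,\qquad |S(t)\psi|_{B^{\alpha+\eta}}\le Ct^{\theta-\alpha-\eta}|\psi|_\theta.\tag{3.4}$$

**Lemma 6.** *Let $H:[0,\tau]\to\mathcal E^\theta$ satisfy $H_0=0$ and $\|H_{s,t}\|_\theta\le K(t-s)^\eta$. Write $H_t(r)$ for the value of the path $H_t$ at time $r$. Sewing the germ $P(s,t)=H_{s,t}(s)$ on $(0,\tau]$ gives a path $Z$ that extends to an element of $C^\eta([0,\tau];X)$. Put*
$$V_t=I_0^tZ,\qquad (\mathcal LH)_t=V_t-H_t(t).$$
*Then*
$$|V_t|_{B^{\alpha+\eta}}\le CKt^{\theta-\alpha},\qquad |V_t|_\gamma\le C_\gamma Kt^{\eta+\theta-\gamma}\quad(\theta<\gamma<\alpha+\eta),\tag{3.5}$$
$$\|\mathcal LH\|_\theta\le CK\tau^{\eta/2}.\tag{3.6}$$

*Proof.* Take $K=1$ and write $h=t-s$.

*Step 1: increments of $Z$.* For $t/2\le s\le r\le s'\le t$,
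$$|P(s,s')-P(s,r)-P(r,s')|=|H_{r,s'}(s)-H_{r,s'}(r)|\le2t^{\theta-\rho}(s'-s)^{\eta+\rho}.$$
Since $\eta+\rho>1$, sewing gives
$$|Z_{s,t}-P(s,t)|\le Ct^{\theta-\rho}h^{\eta+\rho},\qquad t/2\le s<t.\tag{3.7}$$
We claim that
$$k(u,Z_{s,t})\le Ch^\eta\omega(u,t)\qquad\text{for }0\le s<t\le\tau,\quad h\le u\le2.\tag{3.8}$$

First let $s\ge t/2$. By (3.3), $k(u,P(s,t))\le h^\eta\omega(u,s)\le2h^\eta\omega(u,t)$. Since $\rho\ge\alpha$ and $h\le u\wedge t$, we also have
$$t^{\theta-\rho}h^\rho\le t^\theta\big((u\wedge t)/t\big)^\alpha\le\omega(u,t).$$
Together with (3.7), this proves (3.8) in this case.

If $0<s<t/2$, cut $[s,t]$ at the points $2^{-j}t$ and use $\omega(u,\cdot)\le u^\theta$ on each piece. Summing gives $k(u,Z_{s,t})\le Ct^\eta u^\theta$. Here $t\le2h\le2u$, so $u^\theta\le2\omega(u,t)$, and (3.8) follows.

Taking $u=1$ gives $|Z_{s,t}|\le Ch^\eta$. Hence $Z$ extends to $0$, the bound (3.8) extends to $s=0$, and $|V_t|\le Ct^\eta$.

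*Step 2: space regularity.* Let $0<u\le1$. By (2.2), (3.2) and (3.8),
$$\begin{aligned}|A^2S(u)V_t|&\le|A^2S(u+t)Z_{0,t}|+\int_0^t|A^3S(u+r)Z_{t-r,t}|\,dr\\&\le C(u\vee t)^{\theta-\alpha}\Big[t^\eta(u+t)^{\alpha-2}+\int_0^tr^\eta(u+r)^{\alpha-3}dr\Big].\end{aligned}$$
The bracket is at most $Cu^{\alpha+\eta-2}$, because $\alpha+\eta<2$. It is also at most $Ct^\eta u^{\alpha-2}$, because $r\le t$. Therefore
$$u^2|A^2S(u)V_t|\le C(u\wedge t)^\eta\omega(u,t).$$
This gives the first bound in (3.5). For $\theta\le\gamma<\alpha+\eta$, (2.1) gives
$$|V_t|_\gamma\le Ct^\eta+Ct^{\theta-\alpha}\int_0^tu^{\alpha+\eta-\gamma-1}du+Ct^\eta\int_t^1u^{\theta-\gamma-1}du.$$
This is the second bound in (3.5), with an extra factor $1+|\log t|$ when $\gamma=\theta$. In particular,
$$|V_t|_\gamma\le Ct^{\eta/2+\theta-\gamma}\qquad\text{for }\gamma\in\{\theta,\alpha,\rho\}.\tag{3.9}$$
By (3.3), $N_t(V_t)\le Ct^{\eta/2}$. Also $N_t(H_t(t))\le\|H_t\|_\theta\le t^\eta$. This bounds the first part of $\|\mathcal LH\|_\theta$.

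*Step 3: cancellation in time.* Let $t/2\le s<t$. By (2.3),
$$(\mathcal LH)_{s,t}=\big(S(h)V_s-V_s\big)+\big(I_s^tZ-Z_{s,t}\big)+\big(Z_{s,t}-P(s,t)\big)-\big(H_t(t)-H_t(s)\big).$$
We show that each term is at most $Ct^{\eta/2+\theta-\rho}h^\rho$.

The first is at most $Ch^\rho|V_s|_\rho$, and (3.9) applies. For the second, (2.2), (3.2) and (3.8) give
$$|I_s^tZ-Z_{s,t}|\le Ch^\eta\omega(h,t)+C\int_0^hr^{\eta-1}\omega(r,t)\,dr\le Ch^{\alpha+\eta}t^{\theta-\alpha}.$$
This is at most $Ch^\rho t^{\eta+\theta-\rho}$, since $\rho<\alpha+\eta$. The third term is bounded by (3.7). The fourth is at most $\|H_t\|_\theta t^{\theta-\rho}h^\rho\le t^{\eta+\theta-\rho}h^\rho$. This proves (3.6). ∎

## 4. Composition estimates

Differences of solutions will be measured in a weaker space. We distinguish two cases.

* **Case I:** the flow is tame, or $\kappa=\alpha$. Put $\beta=\alpha$ and $Y=X_\alpha$.
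* **Case II:** otherwise. Then $\alpha>0$ and $\alpha+4\eta>2$. Put $\beta=\alpha/2$ and $Y=D_A(\beta,\infty)$, with the equivalent norm $|v|_Y=|v|+\sup_{0<u\le1}u^{-\beta}|S(u)v-v|$.

In both cases $\beta+2\eta>1$. Choose $\rho'\le\rho$ satisfying (3.1) with $\beta$ in place of $\alpha$. Put $|v|_{Y,t}=|v|+t^\beta|v|_Y$, and let $\mathcal W$ be the Banach space with norm
$$\|z\|_{\mathcal W}=\sup_t|z_t|_{Y,t}+\sup_{t/2\le s<t\le\tau}\frac{t^{\rho'}|z_{s,t}|}{(t-s)^{\rho'}}.$$

Up to equivalence of norms, $\mathcal W$ is the space $\mathcal E^0$ built from $(Y,\beta,\rho')$. Since $Y$ belongs to a scale satisfying (1.2), estimate (3.6) holds in $\mathcal W$, and $\|S(\cdot)\psi\|_{\mathcal W}\le C_0|\psi|$. The linear operator $\mathcal L$ is the same in both spaces, because it is defined by limits in $X$.

We also have $\|z\|_{\mathcal W}\le C\|z\|_\theta$. In Case II this follows from
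$$|S(u)v-v|\le C\min\big(1,(u/t)^\alpha\big)\big(|v|+t^\alpha|v|_\alpha\big).$$

**Lemma 7.** *Let $G$ be admissible, and tame if the flow is tame.*

*(a) We have $N_t(G(z_t))\le C(1+N_t(z_t))$ and $\|G(z)\|_\theta\le C(1+\|z\|_\theta)$. The constant depends on $z$ only through a bound for $\sup_t|z_t|$. It is independent of $z$ if $G$ has linear growth.*

*(b) If $\|z\|_\kappa,\|\tilde z\|_\kappa\le R$, then $\|G(z)-G(\tilde z)\|_{\mathcal W}\le C_R\|z-\tilde z\|_{\mathcal W}$.*

*Proof.* (a) In the infimum defining $k(u,v)$ we may assume $|v-v_1|\le|v|$, since otherwise $v_1=0$ does better. Then $|v_1|\le2|v|$. Using $G(v_1)$ as a competitor for $G(v)$ gives
$$k(u,G(v))\le C\big(1+L(2|v|)\big)\big(u^\alpha+k(u,v)\big).$$
The remaining parts of the norm are bounded by the growth condition on $X_\alpha$ and the Lipschitz condition on $X$.

(b) Let $d=z-\tilde z$. Then
$$G(z_t)-G(\tilde z_t)=\int_0^1G'(\tilde z_t+\lambda d_t)d_t\,d\lambda.\tag{4.1}$$
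Hence the increment of $G(z)-G(\tilde z)$ over $[s,t]$ is at most
$$C|d_{s,t}|+C_R|d_s|\big(|z_{s,t}|+|\tilde z_{s,t}|\big).$$
This bounds the Hölder part of the norm. It remains to prove $|G(z_t)-G(\tilde z_t)|_{Y,t}\le C_R|d_t|_{Y,t}$.

If $\kappa=\alpha$, this is the Lipschitz condition on bounded subsets of $X_\alpha$. If $G$ is tame, it follows from $t^\alpha(|z_t|_\alpha+|\tilde z_t|_\alpha)\le2R$.

In Case II, by (4.1) it suffices to show
$$|(S(u)-\mathrm{id})G'(p)v|\le C_R(u/t)^\beta,\qquad 0<u\le 1,\tag{4.2}$$
whenever $|p|+t^\alpha|p|_\alpha\le CR$ and $|v|_{Y,t}=1$. This is clear for $u\ge t$.

For $u<t$ put $\varepsilon=(u/t)^\beta$ and $e=S(u)v$. Then $|v-e|\le\varepsilon$ and $|e|\le C$. For $r\le1$ we have
$$|S(r)v-S(2r)v|_\alpha\le Cr^{\beta-\alpha}|v|_Y.$$
Summing over $r=2^ju\le1$ gives $|e|_\alpha\le Cu^{\beta-\alpha}|v|_Y$, so $u^\alpha|e|_\alpha\le C\varepsilon$.

Now let $q=\varepsilon^{-1}\big(G(p+\varepsilon e)-G(p)\big)$. Since $G'$ is bounded and Lipschitz on bounded sets, $|G'(p)v-q|\le C_R\varepsilon$. Since $(u/t)^\alpha=\varepsilon^2$, the growth condition gives
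$$u^\alpha|q|_\alpha\le C_R\,\varepsilon^{-1}u^\alpha\big(1+|p|_\alpha+\varepsilon|e|_\alpha\big)\le C_R\varepsilon.$$
Thus $k(u,G'(p)v)\le C_R\varepsilon$, and (3.2) gives (4.2). ∎

## 5. Proofs of Theorems 5 and 1

### Proof of Theorem 5

Let $\kappa\le\theta\le\alpha$ and $\psi\in X_\theta$. For $z\in\mathcal E^\theta$ put $H_t(r)=F_t(z_r)$. By Lemma 7(a), $H$ satisfies the hypothesis of Lemma 6 with $K=C(1+\|z\|_\theta)$. Define
$$\Gamma_\psi z=S(\cdot)\psi+\mathcal LH.$$
Lemmas 6 and 7 give
$$\|\Gamma_\psi z\|_\theta\le C_0|\psi|_\theta+C\tau^{\eta/2}(1+\|z\|_\theta),\tag{5.1}$$
with $C$ as in Lemma 7(a). For $\|z\|_\kappa,\|\tilde z\|_\kappa\le R$ they also give
$$\|\Gamma_\psi z-\Gamma_{\tilde\psi}\tilde z\|_{\mathcal W}\le C_0|\psi-\tilde\psi|+C_R\tau^{\eta/2}\|z-\tilde z\|_{\mathcal W}.\tag{5.2}$$

Put $y_t=\Phi^0_t(z_t)=z_t+F_t(z_t)$, and call $z$ the *transform* of $y$. The path $Z$ of Lemma 6 is $Z^y$, and the equation $z=\Gamma_\psi z$ reads
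$$y_t=S(t)\psi+I_0^tZ^y.$$
By (2.3), this implies that $y$ is a solution. Conversely, if $y$ is a solution with transform in $\mathcal E^\kappa$, letting $s\downarrow0$ in Definition 4 gives $z=\Gamma_\psi z$. All of this applies from any initial time, with the same constants.

*Step 1: local existence.* Let $|\psi|_\theta\le R_0$. By (5.1) and (5.2), there is $\tau=\tau(R_0)$ such that $\Gamma_\psi$ preserves the ball of radius $C_0R_0+1$ in $\mathcal E^\theta$ and is a $\frac12$-contraction on it for $\|\cdot\|_{\mathcal W}$. The iterates $z^n=\Gamma_\psi^n0$ converge in $\mathcal W$ to some $z$.

The ball need not be closed in $\mathcal W$, so we check that $z\in\mathcal E^\theta$. The Hölder bound passes to the limit. For fixed $t$ consider
$$y^n_t:=z^{n+1}_t+F_t(z^n_t)=S(t)\psi+V^n_t,$$
where $V^n$ is the convolution associated with $z^n$. These vectors satisfy $N_t(y^n_t)\le C$, uniformly in $n$ and $t$. By (3.4) and (3.5) they are bounded in $B^{\alpha+\eta}$, and they converge in $X$ to $y_t=\Phi^0_t(z_t)$. By (2.1) they converge in $X_\alpha$, so $N_t(y_t)\le C$. Lemma 7(a) with $G=\Phi^t_0$ then gives $N_t(z_t)\le C$.

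Thus $\|z\|_\theta\le C(R_0)$. Estimate (5.2) on a larger ball gives $\Gamma_\psi z^n\to\Gamma_\psi z$ in $\mathcal W$, so $z$ is a fixed point. Applying (5.2) to the iterates for two data of norm at most $R_0$ gives
$$\sup_{t\le\tau}|y_t-\tilde y_t|\le C|\psi-\tilde\psi|.\tag{5.3}$$

*Step 2: uniqueness.* When comparing two solutions, we lower $\rho$ so that it satisfies (3.1) and serves for both.

If $y$ is a solution and $a>0$, then $z^a_t=\Phi^{a+t}_a(y_{a+t})$ is bounded in $X_\alpha$ and $\rho$-Hölder up to $t=0$. So $z^a\in\mathcal E^\alpha\subset\mathcal E^\kappa$, and $z^a$ is a fixed point for the initial time $a$ and the datum $y_a$.

Suppose first that two solutions have the same initial time and datum, and that their transforms lie in $\mathcal E^\kappa$. The norms do not increase when $\tau$ decreases, so (5.2) shows that the solutions agree for a short time. By continuity and the previous paragraph, this argument restarts at the last time of agreement. Hence they agree on their common domain.

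Now let $y,\tilde y$ be any two solutions with datum $\psi$, both bounded by $R_0$ in $X_\kappa$. From any time $a>0$ on, they coincide with the solutions of Step 1, with $\theta=\kappa$, issued from $y_a$ and $\tilde y_a$. By (5.3),
$$|y_t-\tilde y_t|\le C|y_a-\tilde y_a|\qquad\text{for }a\le t\le a+\tau(R_0)$$
in their common domain. The right side tends to $0$ as $a\downarrow0$. So $y=\tilde y$ near $0$, and hence everywhere.

*Step 3: continuation.* Let $T^*$ be the supremum of the existence times. Suppose that $y$ is bounded in $X$ on $(0,T^*)$, or that $\Phi$ has linear growth.

Apply (5.1) with $\theta=\alpha$ to $z^a$ and absorb the last term. This gives $\tau_1>0$ and $C$, independent of $a>0$, such that
$$|y_t|_\alpha\le C(1+|y_a|_\alpha)\qquad\text{for }a\le t\le a+\tau_1,\quad t<T^*.$$
After finitely many iterations, $y$ is bounded in $X_\alpha$ near $T^*$.

Step 1, started at a time $a$ close to $T^*$, gives a solution up to $\min(T,a+\tau)$, with $\tau$ independent of $a$. By Step 2 it extends $y$. Hence $T^*=T$ and $y$ exists on $(0,T]$. Under linear growth, the resulting bound on $\sup_t|y_t|_\kappa$ depends only on a bound for $|\psi|_\kappa$ and on the constants of the flow.

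*Step 4: regularity.* On $(0,\tau]$, part (ii) follows from (3.4) and (3.5), since $y_t-S(t)\psi=V_t$. For $\tau\le t\le T'$, apply the same estimates with $\theta=\alpha$ and initial time $a=t-\tau/2$. The norms $\|z^a\|_\alpha$ are uniformly bounded, so $y$ is bounded in $B^{\alpha+\eta}$ on $[\tau,T']$. This proves (ii).

If $\alpha+\eta>1$, then (2.1) gives $y\in C((0,T'];D(A))$. The second identity in (2.3), together with $S(t-s)y_s-y_s=A\int_s^tS(r-s)y_s\,dr$, gives
$$y_t-y_s=A\int_s^ty_r\,dr+Z^y_{s,t}=\int_s^tAy_r\,dr+Z^y_{s,t}.$$
If $\theta>0$, then $|Ay_r|\le Cr^{\theta-1}$ is integrable and $y_s\to\psi$, so we may let $s\downarrow0$. ∎

### Proof of Theorem 1

By Lemma 3 and Theorem 5, only the dependence on $(\psi,x)$ remains. Normalize $x_0=\tilde x_0=0$. Let $z$ lie in a ball of $\mathcal E^\kappa$, and let $u$ range over a bounded interval.

Since $\phi_u-\phi_{u'}=(\phi_{u-u'}-\mathrm{id})\circ\phi_{u'}$, Lemmas 3 and 7(a) show that $u\mapsto\phi_u(z)$ is bounded and Lipschitz in $\mathcal E^\kappa$. By Lemma 7, $g(u)=\sigma(\phi_u(z))$ is then bounded and Lipschitz in $\mathcal W$. Here we treat the flow as tame exactly when $\sigma$ is tame. From
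$$F_{s,t}(z)=x_{s,t}\int_0^1g(x_s+\lambda x_{s,t})\,d\lambda$$
we obtain
$$\|F_{s,t}(z)-\tilde F_{s,t}(z)\|_{\mathcal W}\le C[x-\tilde x]_\eta(t-s)^\eta.$$

By (3.6) in $\mathcal W$, estimate (5.2) holds for two different drivers with the extra term $C[x-\tilde x]_\eta$. So does (5.3). Step 3 bounds both solutions uniformly in $X_\kappa$, so finitely many applications of this estimate cover $[0,T]$.

Finally, the paths $x^n$ converge to $x$ in $C^{\eta'}$ for every $\eta'<\eta$. All our inequalities involving $\eta$ are strict. The Lipschitz estimate with $\eta'$ close to $\eta$ therefore gives the convergence of the solutions. ∎

## 6. Proof of Theorem 2

Let $X=\mathbb R\oplus\ell^2\oplus\mathbb R$ and $\lambda_k=2^k$ for $k\ge1$. Define
$$A(p,w,q)=\big(0,(-\lambda_kw_k)_k,0\big),\qquad \sigma(p,w,q)=\Big(0,\;p\,(\lambda_k^{-\alpha})_k,\;\sum_k\frac{w_k}k\Big),$$
and take $\psi=(1,0,0)$. For $0<\gamma<2$,
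$$|(p,w,q)|_{B^\gamma}\simeq|p|+|q|+\sup_k\lambda_k^\gamma|w_k|.$$
For the lower bound take $u=1/\lambda_k$. For the upper bound use $\sup_u\sum_k(u\lambda_k)^{4-2\gamma}e^{-2u\lambda_k}<\infty$. In particular $\sigma$ is bounded from $X$ to $B^\alpha$.

For absolutely continuous $x$ put $g_k(t)=\int_0^te^{-\lambda_k(t-r)}\dot x_r\,dr$. The mild solution is
$$p=1,\qquad w_k=\lambda_k^{-\alpha}g_k,\qquad q_t=\sum_k\frac{\lambda_k^{-\alpha}}k\int_0^tg_k\dot x\,dr.$$

**(a)** Since $\dot x=\dot g_k+\lambda_kg_k$,
$$\int_0^Tg_k\dot x\,dr=\tfrac12g_k(T)^2+\lambda_k\|g_k\|_{L^2}^2\ge0.$$
Take $x^n_t=\sum_{j=1}^n\lambda_j^{-\eta}(1-\cos\lambda_jt)$. These paths are bounded in $C^\eta$, because $\sum_j\lambda_j^{-\eta}\min(2,\lambda_jh)\le Ch^\eta$. For $k\le n$, orthogonality and integration by parts give
$$\pi\lambda_k^{1-\eta}=\int_0^{2\pi}\dot x^n\sin\lambda_kt\,dt=\lambda_k\int_0^{2\pi}g_k\,(\sin\lambda_kt-\cos\lambda_kt)\,dt\le\sqrt{2\pi}\,\lambda_k\|g_k\|_{L^2}.$$
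Hence, if $\alpha+2\eta\le1$,
$$q_T\ge\frac\pi2\sum_{k\le n}\frac{\lambda_k^{1-\alpha-2\eta}}k\ge\frac\pi2\log n.$$
The value $q_T$ is quadratic in $x$. So the paths $(\log n)^{-1/4}x^n$ tend to $0$ in $C^\eta$, while their solutions satisfy $q_T\ge\frac\pi2(\log n)^{1/2}$.

**(b)** Take $x_t=T^\eta-(T-t)^\eta$. Then
$$\lambda_k^{\alpha+\eta}w_k(T)=\eta\int_0^{\lambda_kT}e^{-u}u^{\eta-1}du,$$
which has a positive limit as $k\to\infty$. This sequence is not in $\ell^2$, so $y_T\notin D((-A)^{\alpha+\eta})$. When $\alpha+2\eta>1$, this mild solution is the solution of Theorem 1, because $x\in C^1([0,T))$ and both solutions are continuous at $T$.

**(c)** Take the datum $(0,(\lambda_k^{-\theta})_k,0)$. For small $t$,
$$|y_t|_{B^\gamma}\ge c\sup_k\lambda_k^{\gamma-\theta}e^{-\lambda_kt}\ge c't^{\theta-\gamma}.\qquad∎$$

The example with $\alpha=1-2\eta$ also shows ill-posedness for $\alpha=0$ and $\eta<1/2$. The only pair in $[0,1)\times(0,1)$ for which we do not decide well-posedness is $(\alpha,\eta)=(0,1/2)$.

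## 7. Multidimensional rough noise

Theorem 5 uses only the flow generated by the noise. Let $\mathbf x$ be an $\eta$-Hölder rough path over $\mathbb R^m$, with any $\eta\in(0,1)$. Solutions below are those of Definition 4 for the flow of the equation with $A=0$.

**Corollary 8.** *Let $G_1,\dots,G_m$ be linear operators bounded on $X$ and on $X_\alpha$, with $\alpha+2\eta>1$. For every $\psi\in X$, the equation $dy=Ay\,dt+\sum_iG_iy\,d\mathbf x^i$ has a unique global solution. It satisfies parts (ii) and (iii) of Theorem 1 with $\kappa=0$.*

*Proof.* By Lyons' extension theorem [18], $\mathbf x$ has iterated integrals of all orders. They satisfy Chen's relation, and those of order $n$ are bounded by $C^n(t-s)^{n\eta}/(n\eta)!$. Hence, for $s\le t$, the series
$$\Phi^s_t=\mathrm{id}+\sum_{n\ge1}\sum_{i_1,\dots,i_n}\mathbf x^{i_1\dots i_n}_{s,t}\,G_{i_n}\cdots G_{i_1}$$
converges in the operator norms of $X$ and $X_\alpha$. It has the flow property, and $\Phi^s_t-\mathrm{id}=O((t-s)^\eta)$.

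Each $\Phi^s_t$ is a product of a bounded number of operators close to the identity. It therefore has a uniformly bounded inverse $\Phi^t_s$. This is a tame $\eta$-flow with linear growth, and Theorem 5 applies. ∎

**Corollary 9.** *Let $\mathbf x$ be weakly geometric and let $f_1,\dots,f_m\in C_b^\infty(\mathbb R^\ell;\mathbb R^\ell)$. For every $\psi\in C_b(\mathbb R^d;\mathbb R^\ell)$, the system*
$$dy=\Delta y\,dt+\sum_if_i(y)\,d\mathbf x^i,\qquad y_0=\psi,$$
*has a unique maximal solution. It is classical in the sense of Theorem 1(iii). On every interval $(0,T']$ of existence,*
$$\|y_t\|_{C_b^r}\le Ct^{-r/2}\qquad\text{for non-integer }0<r<2+2\eta.$$
*The solution is global if $\eta>1/4$ or $\ell=1$.*

*Proof.* Take $X=C_b$ and $X_\gamma=B^\gamma$ for $\gamma\ne0,1$. Then $X_\gamma=C_b^{2\gamma}$ when $2\gamma\notin\mathbb N$ [17, Ch. 3]. Let $r=2\alpha\in(0,2)\setminus\{1\}$, and write $\|\cdot\|_r$ for the norm of $C^r_b$.

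*Superposition operators.* For $r<1$ we have $\|g(v)\|_r\le C\|g\|_{C^1_b}(1+\|v\|_r)$. For $r>1$, the chain rule and the interpolation inequality $[v]_{r-1}\|\nabla v\|_\infty\le C\|v\|_\infty\|v\|_r$ give
$$\|g(v)\|_r\le C\|g\|_{C^2_b}(1+\|v\|_\infty)(1+\|v\|_r).$$
Apply these bounds to $g'$ in (4.1), and use $\|vw\|_r\le C(\|v\|_\infty\|w\|_r+\|v\|_r\|w\|_\infty)$. It follows that $v\mapsto g\circ v$ is admissible and tame, uniformly for $g$ bounded in $C_b^3$. It has linear growth if $\alpha<1/2$.

*The flow.* Let $\varphi^s_t$ be the flow of $dv=\sum_if_i(v)\,d\mathbf x^i$ on $\mathbb R^\ell$. Such a flow and its inverse have derivatives of each positive order bounded in terms of the vector fields and the $1/\eta$-variation norm of the driver [11, Ch. 11]. This implies
$$\|\varphi^s_t-\mathrm{id}\|_{C_b^3}\le C|t-s|^\eta.$$
To see this, adjoin a constant state variable $\mu$ and multiply the $f_i$ by $\chi(\mu)$, where $\chi\in C_c^\infty$ and $\chi(\mu)=\mu$ for $|\mu|\le T^\eta$. Drive this system between times $s$ and $t$ by $\mathbf x$ dilated by $|t-s|^{-\eta}$. Its flow has uniformly bounded derivatives of orders $1$ to $4$. It equals the identity at $\mu=0$ and $\varphi^s_t$ at $\mu=|t-s|^\eta$, which gives the bound.

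Thus $\Phi^s_t(v)=\varphi^s_t\circ v$ is a tame $\eta$-flow. Theorem 5 applies for every $\alpha\in(0,1)\setminus\{1/2\}$ with $\alpha+2\eta>1$.

A solution for one such $\alpha$ is a solution for every smaller one. By uniqueness and the blow-up criterion, the maximal solution does not depend on $\alpha$. Taking $\alpha$ close to $1$ gives the stated regularity. If $\eta>1/4$, we may take $\alpha<1/2$, and linear growth gives global existence.

*The case $\ell=1$.* Here we use the familiar transformed equation; compare [8]. By (ii) and (2.1), $y$ is continuous in $C_b^2$ for $t>0$. By (iii) and the sewing estimate,
$$y_t-\Phi^s_t(y_s)=\int_s^t\Delta y_r\,dr+o(t-s),$$
locally uniformly. So $z_t=\varphi^t_0\circ y_t$ is $C^1$ in time, and
$$\partial_tz=\frac{\Delta y}{(\varphi^0_t)'(z)}=\Delta z+\frac{(\varphi^0_t)''(z)}{(\varphi^0_t)'(z)}\nabla z\cdot\nabla z.$$
On compact time intervals this is a linear equation for $z$ with bounded drift. By the maximum principle, $\|z_t\|_\infty$ is nonincreasing. Hence $y$ is bounded in $X$, and so it is global. ∎
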